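\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\qed}{\null\hfill\rule{2mm}{2mm}}
\def\ord{{\rm ord}}
\def\Epar{E_{\rm par}}

\begin{document}

\title{{\Large{\bf Close roots and clusters of roots of integer polynomials}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every even $k$, we construct parametric families of integer polynomials of degree $d$ having $k$ close roots, with exponent $(1-1/k+1/k^2)d-O(k)$. This improves the bounds of Bugeaud and Dujella, both for pairs and for larger clusters. We also show that no parametric family of the shape they used for pairs can exceed their exponent $(2d-1)/3$ by more than $1/6$.
\end{abstract}

\section{Introduction}

Let $P(x)$ be a separable integer polynomial of degree $d$, and let $H(P)$ be the largest modulus of its coefficients. For $2\le k\le d$, define $e_k(P)$ by
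$$
\min \prod_{1\le i<j\le k}|\alpha_i-\alpha_j| = H(P)^{-e_k(P)},
$$
where the minimum runs over all sets of $k$ roots of $P(x)$. As in \cite{BM}, we write $E(d,k)$ for the upper limit of $e_k(P)$ as $H(P)\to\infty$, and $E^*(d,k)$ for the same quantity restricted to monic polynomials. The usual root separation exponent is $e(d)=E(d,2)$.

Mahler \cite{Mah} proved that $E(d,k)\le d-1$. The equality $e(3)=2$ is due to Evertse \cite{Ev} and Sch\"onhage \cite{Sch}. For general $d$, the best published lower bounds are those of Bugeaud and Dujella \cite{BD}, namely
\begin{equation}\label{old}
e(d)\ge \frac{2d-1}{3}\quad (d\ge4), \qquad
E(d,k)\ge E^*(d,k)\ge \frac{k}{k+1}\,d-O_k(1).
\end{equation}
In small degree, Bugeaud \cite{Bu} records the recent bounds $e(4)\ge 5/2$, which follows from work of Badziahin \cite{Ba}, and $e(5)\ge 22/7$, due to Pejkovi\'c \cite{Pe}.

By a \emph{family} of degree $d$ we mean a polynomial $P(x,t)$ in $\mathbb{Z}[x,t]$ which has degree $d$ and non-zero discriminant with respect to $x$. If it depends on $t$, then $e_k(P(x,t))$ has a limit as the integer $t$ tends to $+\infty$, since the roots are given by Puiseux series in $1/t$. We denote by $\Epar(d,k)$ the supremum of these limits, so that $E(d,k)\ge\Epar(d,k)$.

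Our main result replaces the coefficient $k/(k+1)$ in (\ref{old}), for every even $k$, by
$$
\kappa_k=1-\frac1k+\frac1{k^2}=\frac{k}{k+1}+\frac{1}{k^2(k+1)}.
$$

\begin{theorem}\label{t1}
Let $k\ge2$ be even. If $d$ is a positive multiple of $3k$, or if $k=2$ and $d\ge6$ is even, then
$$
E(d,k)\ge\Epar(d,k)\ge \kappa_k\,d-\frac3k+\frac3d .
$$
For every $d\ge 3k$, we have $E(d,k)\ge\Epar(d,k)\ge\kappa_k\,d-3k$.
\end{theorem}

Thus $2/3$, $4/5$, $6/7,\ldots$ become $3/4$, $13/16$, $31/36,\ldots$ For $k=2$ we get
$$
e(d)\ge\frac{3d}{4}-\frac32+\frac3d \quad \mbox{for even $d\ge6$},
$$
and, after multiplication by a linear factor,
$$
e(d)\ge\frac{3d}{4}-\frac94+\frac3{d-1} \quad \mbox{for odd $d\ge7$}.
$$
These bounds exceed $(2d-1)/3$ for even $d\ge12$ and for odd $d\ge23$. Monic polynomials achieve the same leading term.

\begin{theorem}\label{t2}
For every even $k\ge2$, we have
$$
\liminf_{d\to\infty}\frac{E^*(d,k)}{d}\ge\kappa_k .
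$$
\end{theorem}

In the families which give the first bound in (\ref{old}), one of the two close roots is a rational function of the parameter. The next theorem shows that this shape has to be given up in order to pass the coefficient $2/3$.

\begin{theorem}\label{t3}
Let $P=LF$ be a family of degree $d\ge4$, where $L=q(t)x-p(t)$ and $F$ are in $\mathbb{Z}[x,t]$. For large $t$, every root $\alpha$ of $F$ satisfies
\begin{equation}\label{roth}
|\alpha-p/q|\gg H(L)^{-2}H(F)^{-2d+4}.
\end{equation}
Furthermore, $|\alpha-p/q|\gg H(P)^{-w(d)}$, where
$$
w(d)=\frac{2d^2-6d+2}{3d-8}=\frac{2d-1}{3}+\frac{d-2}{3(3d-8)}\le\frac{2d-1}3+\frac16 .
$$
\end{theorem}

The values $w(4)=5/2$ and $w(5)=22/7$ are exactly the two lower bounds quoted above. By (\ref{roth}), Liouville's inequality $|\alpha-p/q|\gg H(L)^{-d+1}H(F)^{-1}$ can be sharp along such a family only if $H(L)\ll H(F)^{2+1/(d-3)}$. This limits the parametric solutions of Problem 4.4 of \cite{Bu} in which one of the two numbers is rational.

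Our last result applies to all families.

\begin{theorem}\label{t4}
For even integers $k$ and $d$ with $2\le k\le d$, we have
$$
\Epar(d,k)\le\frac{(k-1)(3d-2)}{3k-2}.
$$
\end{theorem}

For even $d\ge 6$, Theorems \ref{t1} and \ref{t4} confine $\Epar(d,2)$ to an interval of length $1-3/d$. We do not determine its exact value, and we do not improve (\ref{old}) for odd $k$. Theorems \ref{t3} and \ref{t4} concern families only, and give no new upper bound for $e(d)$.

The polynomials of Theorem \ref{t1} come from the conic
$$
G(a,b,c):=a^2+b^2+c^2-2ab-2bc-2ca=0,
$$
which touches the three coordinate lines. Persson \cite{Per} pulled this conic back by power maps to obtain very singular plane curves. We use instead the monomials $X^nZ$, $Y^nX$, $Z^nY$, which produce contact of order about $n^2/2$ at three points. A similar substitution, at a single point, appears in the work of Gusein-Zade and Nekhoroshev \cite{GN}. We then make the three points conjugate over a cubic field and cut the curve by a line passing very near one of them. As in \cite{Ev,Sch}, this step rests on good rational approximations to a cubic irrational. Theorem \ref{t3} is proved with the twist number of braids, and Theorem \ref{t4} by adapting the signature argument of \cite{GN}.

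In what follows, the constants implied by $\ll$, $\gg$ and $\asymp$ may depend on the family, but not on the value of its parameter.

\section{Pairs and clusters of roots: Proof of Theorem \ref{t1}}

We begin with a remark which takes care of separability and of the exact degree. Let $P\ne0$ in $\mathbb{Q}[x,t]$ have degree at most $d$ in $x$. Take the product of its distinct irreducible factors involving $x$, clear denominators, and multiply by distinct new factors $x-i$, with $i\in\mathbb{Z}$, until the degree is $d$. The result is a family of degree $d$ which vanishes at every root of $P$, and its degree in $t$ is at most that of $P$. It can be taken monic in $x$ if $P$ is monic in $x$ and has integer coefficients. We call it a \emph{completion} of $P$. In particular, $\Epar(d,k)$ is non-decreasing in $d$.

Consider Shanks' polynomial \cite{Sh}
$$
X^3-tX^2-(t+3)X-1 .
$$
It is irreducible over $\mathbb{Q}(t)$, and its roots in $\mathbb{Q}((1/t))$ are
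$$
\theta_1=t+1+\cdots,\qquad \theta_2=-\frac{1}{1+\theta_1},\qquad \theta_3=-1-\frac1{\theta_1}.
$$
Hence the field $K=\mathbb{Q}(t,\theta_1)$ is cyclic over $\mathbb{Q}(t)$. Every element of $K$ is a Laurent series converging for large $t$, and a non-zero element $A$ satisfies $|A|\asymp t^{\deg A}$.

\begin{lemma}\label{lem}
For infinitely many positive integers $s$, there exist an integer $h$ with $s+1\le 2h\le s+3$ and polynomials $L_i=A_ix+B_i$, $i=1,2,3$, with the following properties. Their coefficients lie in $K$ and are integral over $\mathbb{Q}[t]$, and the Galois group permutes $L_1,L_2,L_3$ cyclically. All the $A_i$ and $B_i$ have degree at most $h$, and $\deg B_3<\deg A_3=h$. The minors
$$
\delta_1=A_2B_3-A_3B_2,\quad \delta_2=A_3B_1-A_1B_3,\quad \delta_3=A_1B_2-A_2B_1
$$
have degrees $-2s$, $s+1$, $s+1$, respectively.
\end{lemma}

\noindent{\it Proof.}
Let $p'/q'$ and $p/q$ be consecutive convergents of the continued fraction of $\theta_1$ in $\mathbb{Q}((1/t))$, with $\deg q'<\deg q=D$. The degree $D$ can be arbitrarily large, and
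$$
pq'-p'q=\pm1,\qquad \deg(q\theta_1-p)<\deg(q'\theta_1-p')=-D.
$$
For $i=2,3$ we have $\deg(\theta_i-\theta_1)=1$, hence
$$
\deg(q'\theta_i-p')<\deg(q\theta_i-p)=D+1 .
$$
The elements $\varepsilon_i=\theta_i(\theta_i+1)$ have degrees $2,-1,-1$. Put $s=\lfloor(2D+1)/3\rfloor$, $h=D+1-s$, and
$$
A_i=\varepsilon_i^s(q\theta_i-p),\qquad B_i=\varepsilon_i^s(q'\theta_i-p').
$$
From $3s\le 2D+1\le 3s+2$ we get $2s-D\le h$ and $s+1\le2h\le s+3$. This gives the assertions on $h$, $A_i$ and $B_i$. The assertion on the minors follows from
$$
A_iB_j-A_jB_i=\pm(\varepsilon_i\varepsilon_j)^s(\theta_i-\theta_j).
$$
\qed

\medskip

Let $d$ and $k$ be as in the first assertion of the theorem, and write $d=k(n+1)$. Then $n\ge2$. If $k\ge4$, then $m=(n+1)/3$ is an integer. Define the forms
\begin{align*}
\Phi_0(X,Y,Z)&=G(X^nZ,\,Y^nX,\,Z^nY),\\
\Phi_j(X,Y,Z)&=\Phi_0(X,Y,Z)-j^2(XYZ)^{2m}\qquad (1\le j<k/2).
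\end{align*}
They have degree $2n+2$ and are invariant under cyclic permutation of the variables. With $L_1,L_2,L_3$ as in Lemma \ref{lem}, set
$$
P(x,t)=\prod_{0\le j<k/2}\Phi_j(L_1,L_2,L_3).
$$
The coefficients of this polynomial in $x$ are Galois invariant and integral over $\mathbb{Q}[t]$. Therefore $P$ lies in $\mathbb{Q}[x,t]$, and
\begin{equation}\label{deg}
\deg_xP\le d,\qquad \deg_tP\le dh .
\end{equation}

We now fix $s$, let $t$ tend to infinity, and locate $k$ roots of $P$. Put $y=L_2/L_1$ and $z=L_3/L_1$. The identity $\delta_1L_1+\delta_2L_2+\delta_3L_3=0$ reads
$$
y=\eta+\rho z,\qquad\mbox{where}\quad \eta=-\delta_1/\delta_2,\quad \rho=-\delta_3/\delta_2 .
$$
By Lemma \ref{lem}, we have $|\eta|\asymp t^{-3s-1}$ and $|\rho|\asymp1$. Substitute
$$
z=\eta^n\zeta,\qquad y=\eta W,\qquad W=1+\rho\eta^{n-1}\zeta,
$$
and put $\nu=n^2-n+1$. We have $G(a,b,c)=(a-b-c)^2-4bc$ and, if $k\ge4$, also $m(n+1)-n=\nu/3$. Hence
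\begin{equation}\label{loc}
\eta^{-2n}\,\Phi_j(1,y,z)=f(\zeta)^2-R_j(\zeta),
\end{equation}
where
\begin{align*}
f(\zeta)&=\zeta-W^n-\eta^{\nu}\zeta^nW,\\
R_j(\zeta)&=4\eta^{\nu}\zeta^nW^{n+1}+j^2\eta^{2\nu/3}(\zeta W)^{2m},
\end{align*}
the last term being absent for $j=0$.

On the disc $|\zeta-1|\le1/2$ we have, uniformly,
$$
W\to1,\qquad f(\zeta)\to\zeta-1,\qquad f'(\zeta)\to1,\qquad R_j(\zeta)\to0 .
$$
In particular, $P\neq0$. For large $t$, the function $R_j$ has a holomorphic square root $g_j$ on this disc, with
$$
g_0(\zeta)\sim2\eta^{\nu/2}\zeta^{n/2},\qquad g_j(\zeta)\sim j\,\eta^{\nu/3}\zeta^m\quad(j\ge1).
$$
By Rouch\'e's theorem, each of the $k$ equations $f=\pm g_j$ has exactly one solution $\zeta_j^{\pm}$ in the disc, and this solution tends to $1$. Consequently,
$$
f(\zeta_0^\pm)\sim\pm2\eta^{\nu/2},\qquad f(\zeta_j^\pm)\sim\pm j\,\eta^{\nu/3}\quad(j\ge1).
$$
Since the disc is convex and $f'\to1$, we have $|\zeta-\zeta'|\asymp|f(\zeta)-f(\zeta')|$ on it. Thus the $k$ numbers $z_j^\pm=\eta^n\zeta_j^\pm$ are distinct. We have $|z_0^+-z_0^-|\asymp|\eta|^{n+\nu/2}$, and every other pair is at distance $\asymp|\eta|^{n+\nu/3}$. The product of the $\binom k2$ distances is therefore $\asymp|\eta|^S$, where
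$$
S=\binom k2\Bigl(n+\frac\nu3\Bigr)+\frac\nu6 .
$$
Using $3n+\nu=(n+1)^2$ and $\nu=(n+1)^2-3(n+1)+3$, we find
\begin{equation}\label{S}
6S=\kappa_kd^2-\frac{3d}{k}+3 .
\end{equation}

It remains to return to the variable $x$. Solving $z=L_3/L_1$ gives
$$
x(z)=\frac{B_1z-B_3}{A_3-A_1z},\qquad L_1(x(z))=\frac{\delta_2}{A_3-A_1z},
$$
and
$$
x(z)-x(z')=\frac{\delta_2\,(z-z')}{(A_3-A_1z)(A_3-A_1z')} .
$$
The $z_j^\pm$ tend to $0$, so $|A_3-A_1z_j^\pm|\asymp t^h$. By (\ref{loc}), the numbers $x(z_j^\pm)$ are $k$ distinct roots $\alpha_1,\ldots,\alpha_k$ of $P$, and they tend to $0$. Since $\deg\delta_2=s+1\le2h$, we obtain
\begin{equation}\label{prod}
\prod_{1\le i<j\le k}|\alpha_i-\alpha_j|\ll|\eta|^S\asymp t^{-(3s+1)S}.
\end{equation}
By (\ref{deg}), a completion of $P$ has height $\ll t^{d(s+3)/2}$. Hence
$$
\Epar(d,k)\ge\frac{3s+1}{s+3}\cdot\frac{2S}{d}.
$$
Letting $s$ tend to infinity and using (\ref{S}), we get the first assertion.

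For arbitrary $d\ge3k$, apply it to the largest multiple of $3k$ not exceeding $d$. This gives
$$
\Epar(d,k)\ge\kappa_k(d-3k)-\frac3k=\kappa_kd-3k+3-\frac6k\ge\kappa_kd-3k,
$$
which is the second assertion.
\qed

\section{Monic polynomials: Proof of Theorem \ref{t2}}

We exchange the roles of the variable and the parameter. Let $F(x,t)$ be one of the families constructed in Section 2, of degree $d_0$ in $x$ and $h_0$ in $t$. It has $k$ roots $\alpha_i(t)$, given by Puiseux series tending to $0$, with $|\alpha_i-\alpha_j|\asymp|t|^{-m_{ij}}$. Put $M=\sum_{i<j}m_{ij}$. Given $\varepsilon>0$, we see from (\ref{deg}), (\ref{S}) and (\ref{prod}) that $F$ can be chosen with
$$
\frac{M}{d_0h_0}>\kappa_k-\varepsilon .
$$
Replacing $F$ by $(1+cx)^{d_0}F(x/(1+cx),t)$ for a suitable integer $c$, we may also assume that the coefficient $\gamma$ of $x^{d_0}t^{h_0}$ is non-zero. This does not change the $m_{ij}$.

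For a positive integer $r$, put
$$
Q(x,N)=N^{d_0}F\Bigl(\frac xN-1,\;x^r\Bigr)\in\mathbb{Z}[x,N].
$$
Its degree in $N$ is at most $d_0$, and its leading term in $x$ is $\gamma x^{d_0+rh_0}$.

Let $N$ tend to infinity. On the disc $|x-N|\le N/2$, the functions $\varphi_i(x)=\alpha_i(x^r)$ are holomorphic, with $\varphi_i=o(1)$ and $\varphi_i'=o(1/N)$. By Rouch\'e's theorem, the equation $x/N-1=\varphi_i(x)$ has a solution $x_i$ in this disc, and $x_i$ is a root of $Q$. From
$$
\frac{x_i-x_j}{N}=\bigl(\varphi_i(x_i)-\varphi_i(x_j)\bigr)+\bigl(\varphi_i(x_j)-\varphi_j(x_j)\bigr)
$$
we get $|x_i-x_j|\asymp N^{1-rm_{ij}}$.

The polynomial $\gamma^{d_0+rh_0-1}Q(x/\gamma,N)$ is monic in $x$ and has integer coefficients. Its completions show that, for large $r$,
$$
E^*(d,k)\ge\frac{1}{d_0}\Bigl(rM-\binom k2\Bigr)\qquad\mbox{whenever $d\ge d_0+rh_0$}.
$$
Taking $r=\lfloor(d-d_0)/h_0\rfloor$ gives $\liminf E^*(d,k)/d\ge M/(d_0h_0)$, and the theorem follows.
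\qed

\section{Families with a rational root: Proof of Theorem \ref{t3}}

We use the twist number $\omega$ on the group of braids with $n$ strands. By Malyutin \cite{Mal}, this real-valued function is invariant under conjugation and has the following properties:
\begin{itemize}
\item[(a)] $\omega(\beta^r)=r\,\omega(\beta)$ for $r\in\mathbb{Z}$, and $|\omega(\beta\beta')-\omega(\beta)-\omega(\beta')|\le1$;
\item[(b)] multiplying a braid by the full twist increases $\omega$ by $1$;
\item[(c)] $\omega(\beta)=0$ if $\beta$ is represented by a word in which one of the Artin generators does not occur.
\end{itemize}
The inequality in (a) is of Milnor--Wood type. Baykur, Korkmaz and Monden \cite{BKM} used such an inequality, in a related way, to bound the self-intersection of sections of surface bundles.

Put $n=d-1\ge3$. Removing common factors only lowers the degrees in $t$. We may thus assume that $p$ and $q$ are coprime in $\mathbb{C}[t]$, and likewise the coefficients of $F$. Let $c=\max\{\deg p,\deg q\}$ and $m=\deg_tF$, so that
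$$
H(L)\asymp t^c,\qquad H(F)\asymp t^m,\qquad H(P)\asymp t^{c+m}.
$$
Let $\Delta(t)$ be the discriminant of $F$ and put $R(t)=q^nF(p/q,t)$. Both are non-zero polynomials.

For $v\in\mathbb{C}\cup\{\infty\}$, expand the roots $\alpha_1,\ldots,\alpha_n$ of $F$ as Puiseux series in the local parameter $\tau$ at $v$. The logarithmic chordal distance
$$
\langle\xi,\xi'\rangle_v=\ord_v(\xi-\xi')-\min\{0,\ord_v\xi\}-\min\{0,\ord_v\xi'\}
$$
is non-negative and satisfies the ultrametric inequality. Set
$$
\lambda_v=\max_i\,\langle\alpha_i,p/q\rangle_v,\qquad
\mu_v=\min_{i\ne j}\,\langle\alpha_i,\alpha_j\rangle_v,\qquad
D_v=\sum_{i\ne j}\langle\alpha_i,\alpha_j\rangle_v ,
$$
the last sum being over ordered pairs. For finite $v$, Gauss's lemma gives $D_v=\ord_v\Delta$ and $\sum_i\langle\alpha_i,p/q\rangle_v=\ord_vR$. At infinity, these two sums equal $(2n-2)m-\deg\Delta$ and $nc+m-\deg R$. Hence
\begin{equation}\label{liou}
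\sum_vD_v=(2n-2)m,\qquad \lambda_\infty\le nc+m .
\end{equation}

We now send $p/q$ to infinity. Choose $p',q'\in\mathbb{C}[t]$ with $pq'-p'q=1$, and put
$$
\gamma_i=\frac{q'\alpha_i-p'}{q\alpha_i-p},\qquad\mbox{so that}\quad
\gamma_i-\gamma_j=\frac{\alpha_j-\alpha_i}{(q\alpha_i-p)(q\alpha_j-p)} .
$$
The $\gamma_i$ are the roots of a polynomial over $\mathbb{C}[t]$ with leading coefficient $R$ and discriminant $\Delta$. They are thus finite and distinct when $t$ lies outside the set $\Sigma$ of zeros of $R\Delta$. For $v\in\Sigma\cup\{\infty\}$, let $\beta_v$ be the braid which they describe when $\tau$ turns once around $0$ in the positive direction. It is defined up to conjugation.

We claim that
\begin{equation}\label{tw}
\omega(\beta_v)=\min_{i\ne j}\,\ord_v(\gamma_i-\gamma_j).
\end{equation}
Replacing $\tau$ by $\tau^r$ multiplies both sides by $r$, so we may assume that the $\gamma_i$ are Laurent series. Let $u$ be the right-hand side of (\ref{tw}). Subtracting $\gamma_1$ from all the $\gamma_i$ does not change the braid, and dividing by $\tau^u$ removes $u$ full twists. The series $(\gamma_i-\gamma_1)/\tau^u$ are holomorphic and take at least two different values at $\tau=0$. Their strands therefore fall into two or more groups, confined to fixed disjoint discs. By (c), the twist number of their braid is $0$, and (\ref{tw}) follows from (b).

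Put $c_\infty=c$, and $c_v=0$ for finite $v$. Since $\min\{\ord_vp,\ord_vq\}=-c_v$, we have
$$
\ord_v(\gamma_i-\gamma_j)=\langle\alpha_i,\alpha_j\rangle_v-\langle\alpha_i,p/q\rangle_v-\langle\alpha_j,p/q\rangle_v+2c_v .
$$
Choose $i$ with $\langle\alpha_i,p/q\rangle_v=\lambda_v$. By the ultrametric inequality, there is $j\ne i$ with $\langle\alpha_i,\alpha_j\rangle_v=\mu_v$. Hence (\ref{tw}) gives
$$
\omega(\beta_v)\le\mu_v-\lambda_v+2c_v .
$$
The product of suitable conjugates of the $|\Sigma|+1$ braids $\beta_v$ is trivial, by the relation in the fundamental group of the punctured sphere. By (a), this implies $\sum_v\omega(\beta_v)\ge-|\Sigma|$. Therefore
\begin{equation}\label{sum}
\lambda_\infty\le2c+\mu_\infty+\sum_{v\in\Sigma}(1+\mu_v-\lambda_v).
\end{equation}

Clearly $\mu_\infty\le D_\infty$. We check that $1+\mu_v-\lambda_v\le D_v$ for every $v\in\Sigma$.
\begin{itemize}
\item If $D_v\ge2$, this follows from $\mu_v\le D_v/6$.
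\item If $D_v=1$, the specialization of $F$ at $v$, viewed as a binary form of degree $n$, is a smooth point of the discriminant hypersurface. So it has no root of multiplicity three or more. As $n\ge3$, this gives $\mu_v=0$.
\item If $D_v=0$, then $\mu_v=0$, the $\alpha_i$ are Laurent series in $\tau$, and $R(v)=0$. Hence $\lambda_v$ is a positive integer.
\end{itemize}
We deduce from (\ref{liou}) and (\ref{sum}) that
\begin{equation}\label{mw}
\lambda_\infty\le2c+(2n-2)m .
\end{equation}
Since $|\alpha_i-p/q|\gg t^{-\lambda_\infty}$, this proves (\ref{roth}). Finally, adding $n-1$ times (\ref{mw}) to $2n-4$ times the inequality in (\ref{liou}), we obtain
$$
(3n-5)\lambda_\infty\le(2n^2-2n-2)(c+m),
$$
that is, $\lambda_\infty\le w(d)(c+m)$.
\qed

\section{Arbitrary families: Proof of Theorem \ref{t4}}

For a lattice with a symmetric bilinear form, let $b^-$ denote the negative index of inertia. We use two classical facts on isolated singularities of surfaces $U^2=g(x,\tau)$.

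First, if such a singularity deforms to a surface with several singular points, then the orthogonal sum of their Milnor lattices embeds in its Milnor lattice; see \cite{AGV}.

Second, suppose that $g=0$ consists of $l\ge2$ smooth branches with pairwise intersection multiplicity $r$. Then the Milnor lattice is that of $U^2=x^l+\tau^{lr}$. By Brieskorn \cite{Br}, its index $b^-$ is the number of pairs of integers $(i,j)$ with
$$
0<i<l,\qquad 0<j<lr,\qquad \frac12<\frac il+\frac j{lr}<\frac32 .
$$
For fixed $i$, there are $r(l-|l/2-i|)+O(1)$ values of $j$. Thus $b^-=r\,b(l)+O(l)$, where $b(l)=l(l-1)-\lfloor(l-1)^2/4\rfloor$. The ratio $b(l)/\binom l2$ equals $\frac32+\frac1{2(l-1)}$ for even $l$, and $\frac32+\frac1{2l}$ for odd $l$. As $k$ is even,
\begin{equation}\label{bl}
b(l)\ge\frac{3k-2}{2(k-1)}\binom l2\qquad(2\le l\le k).
\end{equation}

Let $P(x,t)$ be a family of degree $d$, and of degree $h$ in $t$. Choose $k$ of its roots, and put $M=\sum_{1\le i<j\le k}\langle\alpha_i,\alpha_j\rangle_\infty$. The product of their mutual distances is $\gg t^{-M}$, so it suffices to prove that
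\begin{equation}\label{goal}
\frac{3k-2}{2(k-1)}\,M\le\frac{3d-2}{2}\,h .
\end{equation}
We may assume that the coefficients of $P$ are coprime in $\mathbb{C}[t]$ and that $h\ge1$, since $M=0$ when $h=0$. Replacing $t$ by a power of $t$ multiplies $M$ and $h$ by the same number, and a constant M\"obius transformation of $x$ changes neither. So we may also assume that all the roots are power series $\alpha_i=\sum_{s\ge0}c_{i,s}\tau^s$ in $\tau=1/t$.

For each $s\ge1$, divide $\alpha_1,\ldots,\alpha_k$ into congruence classes modulo $\tau^s$. Let $l_1,\ldots,l_J$ be the sizes of all the classes with at least two elements, listed for $s=1,2,\ldots$ in turn. Then
\begin{equation}\label{M}
M=\sum_{j=1}^J\binom{l_j}2 .
\end{equation}

For even $r$, the equation $P(x,t^r)=0$ defines a reduced curve $C$ of bidegree $(d,hr)$ in $\mathbb{P}^1\times\mathbb{P}^1$. Near $\tau=0$, it is the union of the graphs $x=\sum_sc_{i,s}\tau^{rs}$. We deform these graphs. For small $\varepsilon$, put
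$$
\pi_s(\tau)=\prod_{u=1}^s(\tau-u\varepsilon)^r\quad(s\le M),\qquad
\pi_s(\tau)=\pi_M(\tau)\,\tau^{r(s-M)}\quad(s>M),
$$
and replace the $k$ chosen graphs by $x=\sum_sc_{i,s}\pi_s(\tau)$. Let $1\le s\le M$ and let $\varepsilon\ne0$ be small. The difference of two of the new series is governed by the first index at which their coefficients differ. Hence the two graphs meet above $\tau=s\varepsilon$ exactly when the corresponding roots are congruent modulo $\tau^s$, and their intersection multiplicity is then $r$. Translate the other $d-k$ graphs slightly, so that they avoid these points.

By the two facts above, the singular points of the double cover of $\mathbb{P}^1\times\mathbb{P}^1$ branched along $C$ have Milnor lattices whose indices $b^-$ add up to at least
$$
r\sum_{j=1}^Jb(l_j)-O(1),
$$
where the error term is bounded independently of $r$.

On smoothing $C$ in its linear system, the Milnor fibres of these points embed disjointly in a double cover branched along a smooth curve of bidegree $(d,hr)$. This surface has second Betti number $4+2(d-1)(hr-1)$ and signature $-dhr$. Its index $b^-$ is thus $\frac32dhr-d-hr+3$. Dividing by $r$ and letting $r$ tend to infinity, we get
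$$
\sum_{j=1}^Jb(l_j)\le\frac{3d-2}2\,h .
$$
Together with (\ref{bl}) and (\ref{M}), this proves (\ref{goal}).
\qed

\end{document}
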